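# Amoebas of hypergeometric singularities: all complement components and the exact range of solidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passare, Sadykov and Tsikh stated that the singular hypersurface of a nonconfluent hypergeometric function has a solid amoeba. We describe every complement component of the amoeba of the principal $A$-determinant by explicit inequalities. The components correspond to triangulations of $A$, and non-regular triangulations can occur. The solidity statement is therefore false in general. We determine exactly the dimensions and numbers of points for which it always holds. It fails for a Horn system in three variables and for the discriminant of plane sextics, and a reduced discriminant amoeba can have a bounded hole.

## 1. Introduction

The amoeba $\operatorname{Am}(G)$ of a Laurent polynomial $G$ is the image of its zero set in the torus under $\operatorname{Log}c=(\log|c_j|)_j$. It is *solid* if its complement has exactly as many components as the Newton polytope of $G$ has vertices.

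Let $\alpha_1,\dots,\alpha_N$ be distinct points affinely generating $\mathbb Z^d$. Other rational configurations are brought to this form by an affine map. Let $A$ be the matrix with columns $a_j=(1,\alpha_j)$, and put
$$L=\ker A\subset\mathbb R^N,\qquad L_{\mathbb Z}=L\cap\mathbb Z^N,\qquad f_c(t)=\sum_j c_jt^{\alpha_j}.$$
Elements of $L$ are called *relations*. We write $\Delta_A$ for the $A$-discriminant and $E_A$ for the principal $A$-determinant. The hypersurface $E_A=0$ is the singular locus of the $A$-hypergeometric system, whose series solutions are nonconfluent Horn series in monomial coordinates. The amoebas of $E_A$ and $\Delta_A$ are invariant under translation by $L^\perp$. Their images in $\mathbb R^N/L^\perp$ are the *reduced* amoebas.

### Previous results

Gelfand, Kapranov and Zelevinsky [GKZ1, GKZ2] attached to each *regular* triangulation a vertex of the Newton polytope of $E_A$, hence a complement component, and a basis of convergent series solutions. Passare, Sadykov and Tsikh [PST, Theorem 7 and Corollary 8] stated that the singular hypersurface of every nonconfluent hypergeometric function, and every $A$-discriminant, has a solid amoeba. Nilsson, Passare and Tsikh [NPT] later described convergence domains of $A$-hypergeometric series in terms of $\operatorname{Am}(E_A)$. I know of no earlier counterexample to the statements in [PST].

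### New results

For $\lambda\in L$ put
$$h(\lambda)=\sum_j\lambda_j\log|\lambda_j|,\qquad 0\log0=0 .$$
This function underlies Horn's classical convergence criterion and the Horn–Kapranov parametrization [K]. Since $\sum\lambda_j=0$, we have $h(r\lambda)=rh(\lambda)$ for all real $r$. For $\sigma\subset\{1,\dots,N\}$ define
$$C_\sigma=\{\lambda\in L:\lambda_j\ge0\text{ for }j\notin\sigma\},$$
$$D_\sigma=\{x\in\mathbb R^N:\langle x,\lambda\rangle<h(\lambda)\text{ for all }\lambda\in C_\sigma\setminus0\}.$$
The set $D_\sigma$ is open and convex.

We identify a triangulation $T$ of $A$ with its set of $d$-simplices. It need not be regular or use all points. Put $v_\sigma=|\det A_\sigma|$, let $V$ be the normalized volume of the convex hull of the $\alpha_j$, and set
$$\Lambda_T=\bigcup_{\sigma\in T}C_\sigma,\qquad M_T=\bigcap_{\sigma\in T}D_\sigma,\qquad \varphi_T(j)=\sum_{j\in\sigma\in T}v_\sigma .$$

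**Theorem 1.**

(a) The complement of $\operatorname{Am}(E_A)$ is the disjoint union of the sets $M_T$ over all triangulations $T$ of $A$. The nonempty $M_T$ are its components.

(b) A nonempty $M_T$ has order $\varphi_T$ and recession cone $\{\xi:\langle\xi,\lambda\rangle\le0\text{ for all }\lambda\in\Lambda_T\}$.

(c) $M_T\neq\emptyset$ for every regular $T$. The amoeba is solid if and only if $M_T=\emptyset$ for every non-regular $T$.

**Theorem 2.**

(a) $\operatorname{Am}(E_A)$ is solid if $d\le1$, or $N\le d+3$, or $N\le6$. It is also solid if $A$ is unimodular.

(b) For every remaining pair, that is, for $d\ge2$ and $N\ge\max(7,d+4)$, there is a configuration for which neither $\operatorname{Am}(E_A)$ nor $\operatorname{Am}(\Delta_A)$ is solid.

**Theorem 3.**

(a) There is a nonconfluent Horn system in three variables whose singular set in the torus is an irreducible hypersurface with non-solid amoeba. One of its solutions branches along this hypersurface.

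(b) There is a reduced $A$-discriminant in three variables whose amoeba has a bounded complement component.

(c) The discriminant of forms of degree $m\ge6$ in three or more variables has a non-solid amoeba.

Theorem 1 gives the amoeba itself, rather than only the number of complement components, and it holds for every $A$. It is stated for $A$-hypergeometric systems. A general Horn system can have further singular components, which we do not describe.

Theorem 3 contradicts Theorem 7 and Corollary 8 of [PST]. The proof there uses their Proposition 5, that a convergent hypergeometric series is supported in a translate of a strongly convex cone. It applies this to a *sum* of series with different supports, where it can fail. The sum of the series attached to a non-regular $T$ with $M_T\ne\emptyset$ is an example. Our proofs of Theorems 2(b), 3(a) and 3(c) do not depend on the statement of Theorem 1.

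## 2. Standard facts

For $w\in\mathbb R^N$, let $S_w$ be the regular subdivision given by the lower hull of the points $(\alpha_j,w_j)$. Its cells are regarded as sets of indices. Let $\operatorname{in}_wG$ be the sum of the terms of $G$ of least $w$-weight. A *circuit* is a minimal affinely dependent set. Put $\theta_j=c_j\,\partial/\partial c_j$.

**(F1)** [GKZ2, Chapters 9 and 10]. $E_A$ is the $A$-resultant of $f_c,t_1\partial_{t_1}f_c,\dots,t_d\partial_{t_d}f_c$. Up to a constant, it is a product of positive powers of the discriminants of the faces of $A$, including $A$ itself. Its zero set $Z_A\subset(\mathbb C^*)^N$ consists of those $c$ for which the truncation of $f_c$ to some face has a singular zero in the torus.

Up to a constant, $\operatorname{in}_wE_A$ is a product of positive powers of the $E_Q$, where $Q$ runs over the maximal cells of $S_w$. For a simplex, $E_Q$ is a monomial. For a circuit with primitive relation $\rho$, its only non-monomial factor is $c^\rho-\prod_j\rho_j^{\rho_j}$.

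**(F2)** [FPT]. The complement components of $\operatorname{Am}(G)$ are convex. The *order* of a component is the integer vector whose $j$th entry is the mean of $\theta_j\log G$ over a $c_j$-circle lying above the component. Distinct components have distinct orders, and every vertex of the Newton polytope is an order. The recession cone of a component is the normal cone of the polytope at its order. So the amoeba is solid if and only if all orders are vertices, or equivalently all recession cones have interior points.

**(F3)** [GKZ1, A]. Call $\beta\in\mathbb C^{d+1}$ *very generic* if it lies in no set $\mathbb Z^{d+1}+H$ with $H$ a proper subspace spanned by columns of $A$. For such $\beta$, the holomorphic solutions of
$$\sum_ja_j\theta_j\Phi=\beta\Phi,\qquad \partial^{m_+}\Phi=\partial^{m_-}\Phi\quad(m\in L_{\mathbb Z})\tag{1}$$
form a local system of rank $V$ on $(\mathbb C^*)^N\setminus Z_A$. Here $m_\pm$ are the positive and negative parts of $m$.

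**(F4)** [DRS]. An independent set $\tau$ is a cell of $S_w$ if and only if $\langle w,\lambda\rangle>0$ on $C_\tau\setminus0$. All triangulations are regular if $d\le1$, or, by a theorem of C. Lee, if $N\le d+3$.

**Lemma 4.** If $\sigma$ is dependent, then $D_\sigma=\emptyset$. If $D_\sigma\cap D_\tau\ne\emptyset$, then the simplices $\sigma$ and $\tau$ meet in a common face, possibly empty. In particular, the sets $M_T$ are pairwise disjoint.

*Proof.* Since $h$ is odd, the inequality $\langle x,\lambda\rangle<h(\lambda)$ cannot hold for both $\lambda$ and $-\lambda$. A dependent $\sigma$ supports a relation $\lambda\neq0$, and then $\pm\lambda\in C_\sigma$.

If two simplices do not meet in a common face, some point has different barycentric representations in them. Their difference is a relation $\lambda\ne0$ with $\lambda\in C_\sigma$ and $-\lambda\in C_\tau$. ∎

## 3. Gamma series

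Fix a very generic $\beta$. For $\gamma\in\mathbb C^N$ with $A\gamma=\beta$, the series of [GKZ1]
$$\Phi_\gamma=\sum_{u\in L_{\mathbb Z}}p_\gamma(u)c^{\gamma+u},\qquad p_\gamma(u)=\prod_j\frac1{\Gamma(\gamma_j+u_j+1)},$$
is a formal solution of (1). It depends only on the class $\gamma+L_{\mathbb Z}$, and $\partial_j\Phi_\gamma=\Phi_{\gamma-e_j}$.

Put $\sigma(\gamma)=\{j:\gamma_j\notin\mathbb Z\}$. The corresponding columns span $\mathbb C^{d+1}$, because $\beta$ is very generic. Hence some integer relation is positive in every coordinate outside $\sigma(\gamma)$. We may therefore choose the representative $\gamma$ with $\gamma_j\ge0$ for $j\notin\sigma(\gamma)$. In particular, $\Phi_\gamma\ne0$.

For a $d$-simplex $\sigma$, the classes with $\sigma(\gamma)=\sigma$ correspond to the elements $\sum_{j\notin\sigma}\gamma_ja_j$ of $\mathbb Z^{d+1}/\mathbb ZA_\sigma$. So there are $v_\sigma$ of them. Distinct classes are distinct modulo $\mathbb Z^N$, and their series are linearly independent.

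Stirling's formula, the reflection formula and $\sum u_j=0$ give
$$\log|p_\gamma(u)|=-h(u)+O(\log(2+|u|))\quad\text{whenever }p_\gamma(u)\ne0.\tag{2}$$
If exactly one factor of $p_\gamma(u)$ vanishes, the same estimate holds once that factor is replaced by its derivative. This is because $(1/\Gamma)'(-k)=(-1)^kk!$.

**Lemma 5.** Let $\sigma=\sigma(\gamma)$.

(a) Every formal solution $\sum_{u\in L_{\mathbb Z}}q(u)c^{\gamma+u}$ of (1) is a multiple of $\Phi_\gamma$.

(b) $\Phi_\gamma$ converges locally uniformly over $D_\sigma$.

(c) If $\Phi_\gamma$ converges over a nonempty open set $M\subset\mathbb R^N$, then $M\subset D_\sigma$, and $\sigma$ is a $d$-simplex.

*Proof.* (a) Write $[v]_k=\prod_jv_j(v_j-1)\cdots(v_j-k_j+1)$. The equations say
$$[\gamma+u+m]_{m_+}\,q(u+m)=[\gamma+u]_{m_-}\,q(u).$$
Call $u$ *good* if $\gamma_j+u_j\ge0$ for all $j\notin\sigma$. If $u$ is not good, take $m$ with $m_j$ large and positive for all $j\notin\sigma$. Then the left bracket vanishes and the right one does not, so $q(u)=0$. If $u$ and $u+m$ are both good, neither bracket vanishes. So one coefficient determines all the others.

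(b) The support of $p_\gamma$ lies in a translate of $C_\sigma$, and a bounded shift of $u$ changes $h(u)$ by $O(\log(2+|u|))$. For $x$ in a compact subset of $D_\sigma$, there is $\epsilon>0$ with $\langle x,\lambda\rangle-h(\lambda)\le-\epsilon|\lambda|$ on $C_\sigma$. Now apply (2).

(c) Let $\lambda\in C_\sigma$ be integral. Applying (2) to $u=k\lambda$ with $k\to\infty$ gives $\langle x,\lambda\rangle\le h(\lambda)$ for $x\in M$. By homogeneity and continuity this holds for all $\lambda\in C_\sigma$. For $\lambda\ne0$ it is strict, since $M$ is open. Finally, $\sigma$ spans, and it is independent by Lemma 4. ∎

## 4. Proof of Theorem 1

### Step 1. Every complement component $M$ lies in some $M_T$

As in [PST], which follows [SST], we use the commuting monodromy over $M$. Write $c_j=e^{z_j}$. By (F3), the solutions of (1) on the convex tube $M+i\mathbb R^N$ form a space of dimension $V$. The translations $z\mapsto z+2\pi ie_j$ act on this space and commute.

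A joint eigenvector is $c^\gamma$ times a Laurent series convergent over $M$. By the first equations in (1), all its exponents $v$ satisfy $Av=\beta$. By Lemma 5 it is a multiple of some $\Phi_\gamma$, where $\sigma=\sigma(\gamma)$ is a $d$-simplex and $M\subset D_\sigma$. In particular, the joint eigenspaces are one-dimensional.

We claim that the generalized eigenspaces are one-dimensional too. Otherwise, simultaneous triangularization gives a solution $\Psi$ and a vector $\kappa\ne0$ with
$$\Psi(z+2\pi ie_j)=e^{2\pi i\gamma_j}\bigl(\Psi(z)+2\pi i\kappa_j\Phi_\gamma(z)\bigr)\quad\text{for all }j.$$
Then $\Psi=\langle\kappa,z\rangle\Phi_\gamma+\Psi_0$, where $c^{-\gamma}\Psi_0$ is a Laurent series convergent over $M$. The first equations in (1) give
$$(A\kappa)\Phi_\gamma+(A\theta-\beta)\Psi_0=0.$$
The first summand has only exponents with $Av=\beta$, and the second has no such exponents. Hence $A\kappa=0$, and $\Psi_0$ is supported in $\gamma+L_{\mathbb Z}$.

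Differentiating $\Phi_{\gamma+\epsilon\kappa}$ termwise at $\epsilon=0$ gives the formal solution
$$\langle\kappa,z\rangle\Phi_\gamma+\sum_u p'(u)c^{\gamma+u},\qquad p'(u)=\tfrac{d}{d\epsilon}p_{\gamma+\epsilon\kappa}(u)\big|_{\epsilon=0}.$$
By Lemma 5(a), the series $\sum p'(u)c^{\gamma+u}$ differs from $\Psi_0$ by a multiple of $\Phi_\gamma$. So it converges over $M$.

Since $\sigma$ is independent, $\kappa_j\ne0$ for some $j\notin\sigma$. Let $\lambda$ be an integer relation supported in $\sigma\cup\{j\}$ with $\lambda_j>0$. For large $k$, the $j$th factor of $p_\gamma(-k\lambda)$ is the only one that vanishes. Therefore
$$\log|p'(-k\lambda)|=kh(\lambda)+O(\log k).$$
Convergence forces $\langle x,\lambda\rangle\ge h(\lambda)$ on $M$. This contradicts $\lambda\in C_\sigma$ and $M\subset D_\sigma$, and proves the claim.

It follows that $V\le\sum v_\sigma$, summed over the $d$-simplices with $M\subset D_\sigma$. By Lemma 4 these simplices meet in common faces. So they form a triangulation $T$, and $M\subset M_T$.

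### Step 2. Each $M_T$ misses the amoeba

We first recall the classical vanishing-cycle solution. Choose $\beta=(\beta_0,\beta')$ very generic, with $\beta_0$ real, irrational and large.

**Lemma 6.** Let $U\subset(\mathbb C^*)^N$ be open. Suppose that the set of $c\in U$ for which $f_c$ has a singular zero in the torus contains a piece of hypersurface. Then some solution of (1) branches along a hypersurface in $U$.

*Proof.* The set $Y=\{(c,t):c\in U,\ f_c(t)=0,\ d_tf_c=0\}$ is a manifold of dimension $N-1$. By hypothesis, its projection to $U$ has rank $N-1$ at some point $(c^0,t^0)$. The kernel of the differential of this projection is the kernel of the Hessian of $f_{c^0}$ at $t^0$. So this Hessian is nondegenerate.

By the holomorphic Morse lemma with parameters, there are local coordinates $\zeta$ with $f_c=\delta(c)-\sum\zeta_i^2$. Here $\delta(c^0)=0$ and $\partial_j\delta(c^0)=(t^0)^{\alpha_j}\ne0$. Let $B\subset\mathbb R^d$ be the unit ball, and put
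$$I(c)=\int_{\zeta\in\sqrt\delta\,B}f_c^{\beta_0}\,t^{-\beta'}\frac{dt_1\cdots dt_d}{t_1\cdots t_d}
=\delta^{\beta_0+d/2}\int_B(1-|\eta|^2)^{\beta_0}H(c,\sqrt\delta\,\eta)\,d\eta,$$
where $H$ is holomorphic and nonvanishing.

The integrand vanishes to high order on the boundary. So differentiation in $c$ and integration by parts in $t$ produce no boundary terms. This verifies the first equations in (1) and a finite generating set of the binomial equations. Hence $I$ solves (1).

The last integral is even in $\sqrt\delta$, so it is holomorphic in $c$. It is nonzero at $c^0$. Since $\beta_0+d/2\notin\mathbb Z$, the solution $I$ branches along $\delta=0$. ∎

We prove Step 2 by induction on $d$, the case $d=0$ being trivial. Let $U=\operatorname{Log}^{-1}M_T$. The triangulation $T$ restricts to a triangulation of each proper face $F$, and $x\in M_T$ implies $x|_F\in M_{T|_F}$. By induction, no truncation of $f_c$ to a proper face has a singular zero when $c\in U$.

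So if $U$ meets the hypersurface $Z_A$, Lemma 6 applies. On the other hand, the $V$ independent series $\Phi_\gamma$ with $\sigma(\gamma)\in T$ converge on $U$ by Lemma 5(b). By (F3) they span the local solutions off $Z_A$. Every solution therefore extends holomorphically across $Z_A\cap U$, a contradiction.

Steps 1 and 2, together with Lemma 4, prove (a). The formula for the recession cone is immediate from the definition of $M_T$. By (F4), this cone has interior points exactly when $T$ is regular. If $T=S_w$, then $-rw\in M_T$ for large $r$, by compactness of the unit sphere. With (F2), this proves (c).

### Step 3. The order of a nonempty $M_T$ is $\varphi_T$

Fix $j$, and translate the configuration so that $\alpha_j=0$. Let $K=\mathbb C(c)$. Let $R$ be the semigroup algebra over $K$ of $\mathbb Z^{d+1}\cap\mathbb R_{\ge0}A$, in variables $t_0,\dots,t_d$, graded by the degree in $t_0$. Put
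$$g_i=\sum_ka_{ik}c_kt^{a_k},\qquad \nabla_i=t_i\partial_{t_i}+g_i\qquad(0\le i\le d).$$
The $\nabla_i$ commute. The $g_i$ form a system of parameters because $E_A\not\equiv0$. Since $R$ is Cohen–Macaulay [H], it is free over $K[g_0,\dots,g_d]$, with a basis of monomials $m_1,\dots,m_V$.

By induction on the degree, every element of $R$ of degree at most $e$ can be written as $\sum_lP_l(\nabla)m_l$ with $\deg P_l\le e-\deg m_l$. The top-degree parts give the expansion over $K[g]$. In particular,
$$c_jt^{a_j}m_k=\sum_l\Omega_{kl}(\nabla)m_l,\qquad \operatorname{tr}\Omega(s)=\mu_0+\mu(s),$$
where $\mu_0\in K$ and $\mu$ is a linear form over $K$. Moreover, $\mu(g)$ is the trace of multiplication by $c_jt^{a_j}$ on the free $K[g]$-module $R$.

Thus $\mu(a_j)$ is the trace of $c_jt_0$ on $R/(g_0-1,g_1,\dots,g_d)$. It equals the sum of the values of $c_jt_0/g_0$ at the common zeros of $g_1,\dots,g_d$ in $\operatorname{Proj}R$, counted with multiplicity. By the Poisson product formula, the resultant, as a function of $g_0$, is proportional to the product of the values of $g_0$ at these zeros. Since $c_j$ occurs only in $g_0$, we obtain
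$$\mu(a_j)=\theta_j\log E_A.\tag{3}$$

For each of the $V$ classes $\gamma$ with $\sigma(\gamma)\in T$, define a $K$-linear map on $R$ by $\ell_\gamma(t^{Au})=\Phi_{\gamma-u}$, where $u\in\mathbb Z^N$. These series converge over $M_T$. For monomials $m$ in $t$ we have
$$\ell_\gamma(\nabla_im)=\beta_i\ell_\gamma(m),\qquad \theta_j\ell_\gamma(m)=\ell_\gamma(c_jt^{a_j}m).$$
Hence $W=\det(\ell_\gamma(m_k))$ satisfies $\theta_jW=(\mu_0+\mu(\beta))W$.

Every derivative of $\Phi_\gamma$ is a $K$-linear combination of the $\ell_\gamma(m_k)$, with coefficients independent of $\gamma$. If $W$ vanished identically, a nontrivial combination of the $\Phi_\gamma$ would vanish to infinite order at a very general point. So $W\not\equiv0$.

Fix a $c_j$-circle over $M_T$ that avoids the poles of $\mu_0$ and $\mu$. Denote means over this circle by a bar. Going once around it multiplies $W$ by $\exp(2\pi i\sum_\gamma\gamma_j)$, so
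$$\bar\mu_0+\bar\mu(\beta)\equiv\sum_\gamma\gamma_j\pmod{\mathbb Z}.$$
If $W$ vanishes on the circle, this follows from nearby circles by continuity.

For $\sigma=\sigma(\gamma)$, we have $\gamma_j\equiv(A_\sigma^{-1}\beta)_j \pmod{\mathbb Q}$ when $j\in\sigma$, and $\gamma_j\in\mathbb Z$ otherwise. So the affine function
$$\beta\longmapsto\bar\mu_0+\bar\mu(\beta)-\sum_{j\in\sigma\in T}v_\sigma(A_\sigma^{-1}\beta)_j$$
takes rational values at all very generic $\beta$. It is therefore constant. Evaluating its linear part at $a_j$ gives $\bar\mu(a_j)=\varphi_T(j)$. By (3), this is the $j$th entry of the order. ∎

## 5. The solid cases

**Lemma 7.** If $M_T\ne\emptyset$, then any pairwise disjoint faces $\tau_1,\dots,\tau_k$ of $T$ belong to a common regular triangulation.

*Proof.* Suppose not. By (F4), no $w$ is positive on all the sets $C_{\tau_i}\setminus0$. The $C_{\tau_i}$ are pointed polyhedral cones. By Gordan's theorem there are $\lambda^i\in C_{\tau_i}\subset\Lambda_T$, not all zero, with $\sum\lambda^i=0$.

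In each coordinate, at most one $\lambda^i$ is negative. For nonnegative numbers $r_i$ we have $\sum r_i\log r_i\le(\sum r_i)\log\sum r_i$. Applying this in each coordinate gives $\sum h(\lambda^i)\le0$. But any $x\in M_T$ gives $0=\sum\langle x,\lambda^i\rangle<\sum h(\lambda^i)$. ∎

**Proof of Theorem 2(a).** By Theorem 1(c), we must show that $M_T\ne\emptyset$ forces $T$ to be regular. For $d\le1$ or $N\le d+3$ this is (F4).

If $A$ is unimodular, each $C_\sigma$ is generated by relations with entries $0,\pm1$, on which $h$ vanishes. Then $x\in M_T$ gives $T=S_{-x}$.

The remaining case is $d=2$, $N=6$. Suppose that $T$ is non-regular and $M_T\ne\emptyset$. Triangulations with at most five vertices are regular, and so are their stellar subdivisions. Hence $T$ uses all six points, and its interior vertices have degree at least four.

We use Maxwell's criterion. A triangulation of a convex polygon is regular if its interior edges carry positive weights $\omega$ with $\sum_{r}\omega(qr)(r-q)=0$ at every interior vertex $q$. (The weights prescribe the jumps of the gradient of a convex piecewise linear function.)

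Each interior vertex separately admits such an equilibrium. If the interior vertices spanned a forest, these local equilibria could be rescaled to agree. So there are three pairwise adjacent interior vertices $q_1,q_2,q_3$ inside an outer triangle.

There are nine interior edges, so each $q_i$ has degree exactly four and forms a triangle with one side of the outer triangle. We can therefore label the outer vertices $p_1,p_2,p_3$ so that the only non-edges are the $p_iq_i$. The neighbours of $q_i$, in cyclic order, are $q_{i+1},q_{i-1},p_{i+1},p_{i-1}$.

Let $J_i$ be the interval of ratios $\omega(q_iq_{i+1})/\omega(q_iq_{i-1})$ attained by positive equilibria at $q_i$. Suppose that all three quadrilaterals $q_ip_{i+1}p_{i-1}q_{i+1}$ are strictly convex. Then the three disjoint edges $q_ip_{i-1}$ cross the three non-edges. So $T$ is the only triangulation containing these edges, which contradicts Lemma 7.

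Hence one of these quadrilaterals has an angle of at least $\pi$, necessarily at $q_i$. Then there is a nonnegative equilibrium at $q_i$ with $\omega(q_iq_{i-1})=0<\omega(q_iq_{i+1})$. Thus $\sup J_i=\infty$ for some $i$. By symmetry, $\inf J_k=0$ for some $k$.

We can therefore choose ratios in $J_1,J_2,J_3$ with product $1$. The corresponding equilibria can be rescaled to agree, so $T$ is regular. This is a contradiction. ∎

## 6. Non-solid amoebas

Suppose that $x$ lies in a complement component of $\operatorname{Am}(\operatorname{in}_wG)$ of order $\nu$. After rescaling, $G(e^{-rw}c)$ converges to $\operatorname{in}_wG(c)$ uniformly on $\operatorname{Log}^{-1}(x)$ as $r\to\infty$. So for large $r$, the point $x-rw$ lies in a complement component of $\operatorname{Am}(G)$ of order $\nu$. By (F2),
$$\operatorname{Am}(\operatorname{in}_wG)\text{ is not solid}\ \Longrightarrow\ \operatorname{Am}(G)\text{ is not solid}.\tag{4}$$

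**Lemma 8.** Suppose that the maximal cells of $S_w$ are simplices and $k$ circuits, with primitive relations $\rho^1,\dots,\rho^k$. Suppose that these relations span a space of dimension $k-1$, and that
$$\sum_i\rho^i=0,\qquad\sum_ih(\rho^i)>0 .$$
Then neither $\operatorname{Am}(E_A)$ nor $\operatorname{Am}(\Delta_A)$ is solid. The same holds for every configuration of the same dimension containing $A$.

*Proof.* Let $G$ be $E_A$ or $\Delta_A$. Then
$$\operatorname{in}_wG=\text{const}\cdot c^\nu\prod_i(1-c^{\rho^i}/\kappa_i)^{n_i},\qquad n_i\ge1,\quad\log|\kappa_i|=h(\rho^i).$$
For $E_A$ this is (F1). It follows for $\Delta_A$ because each binomial is irreducible and involves the variables of a full-dimensional cell. Such a binomial cannot divide the initial form of the discriminant of a proper face.

The hypotheses give a point $x$ with $\langle x,\rho^i\rangle<h(\rho^i)$ for all $i$. This point lies outside $\operatorname{Am}(\operatorname{in}_wG)$, in a component of order $\nu$. Since $\sum\rho^i=0$, the point $\nu$ is not a vertex of the Newton polytope $\nu+\sum_i[0,n_i\rho^i]$. Now apply (4).

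Finally, adding a point with sufficiently large height keeps all cells of $S_w$. It adds only cones over boundary simplices, so the hypotheses persist. ∎

The next two examples are variants of the standard twisted subdivisions that produce non-regular triangulations [DRS]. They are chosen so that $\sum h(\rho^i)\neq0$.

### Example I: seven points in the plane

Take
$$(0,0),\ (4,0),\ (0,6),\ (2,1),\ (1,2),\ (3,1),\ (1,4),$$
with heights $w=(0,0,0,-1,-1,-1,-1)$. These heights are the values of the convex function
$$\max\bigl(-Y,\ -X,\ 3X+2Y-12,\ -1,\ -(X+Y)/3\bigr).$$
It gives the cells $1246$, $1357$, $2367$, $4567$ and $145$. Their normalized areas $5,8,3,5,3$ add up to the total $24$, so there are no other maximal cells. The four quadrilaterals have the relations
$$\begin{aligned}\rho^1&=(1,-1,0,-4,0,4,0),&\rho^2&=(-1,0,1,0,3,0,-3),\\ \rho^3&=(0,1,-1,0,0,-2,2),&\rho^4&=(0,0,0,4,-3,-2,1).\end{aligned}$$
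These sum to zero and span a space of dimension three. The values of $h$ are $0,0,0,\log(64/27)$. So Lemma 8 applies.

### Example II: seven points in space

Take
$$(2,0,-1),\ (1,0,0),\ (0,2,1),\ (0,1,0),\ (-1,-1,1),\ (-1,-1,0),\ (0,0,0).$$
The lattice $L_{\mathbb Z}$ consists of the vectors
$$\lambda(s)=(s_1,\ s_3-2s_1,\ s_2,\ s_3-2s_2,\ s_1-s_2,\ s_3-s_1+s_2,\ s_1+s_2-3s_3),\qquad s\in\mathbb Z^3 .$$
Let $w=(2,1,2,1,1,1,0)$. These heights are the values of $\max(X+Y,\ Y-2X,\ X-2Y)$. Hence $12567$, $34567$ and $12347$ are maximal cells of $S_w$. They are circuits, with relations
$$\begin{aligned}\rho^1&=\lambda(-1,0,0)=(-1,2,0,0,-1,1,-1),\\ \rho^2&=\lambda(0,-1,0)=(0,0,-1,2,1,-1,-1),\\ \rho^3&=\lambda(1,1,0)=(1,-2,1,-2,0,0,2).\end{aligned}$$

All other maximal cells are simplices. Indeed, a nonzero relation supported in a cell satisfies $0=\langle w,\lambda(s)\rangle=3s_3$. Its support is then one of the three circuits, or it contains $\{1,\dots,6\}$. The latter is impossible, because $1234$ already determines the cell $12347$.

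The $\rho^i$ sum to zero and span a plane. The values of $h$ are $\log4,\log4,-\log4$. So Lemma 8 applies.

Concretely, use the coordinates $y_i=c^{\lambda(e_i)}$. The coefficient of the lowest power of $y_3$ in the reduced discriminant vanishes in the torus exactly where
$$(1+4y_1)(1+4y_2)(1-4y_1y_2)=0 .$$
The amoeba of this curve consists of three lines that are not concurrent. They bound a triangle containing the image of $|y_1|=|y_2|=1/3$, and this triangle produces the extra component.

### Proof of Theorem 2(b)

The examples and Lemma 8 cover $d=2,3$ and all $N\ge7$. It remains to raise $d$ and $N$ by one simultaneously.

Replace $\alpha_1$ by the two points $(\alpha_1,\pm1)$, with coefficients $c_\pm$. Replace each other $\alpha_j$ by $(\alpha_j,0)$. The truncation to a face containing exactly one of the two new points has no singular zero. The other faces correspond to the faces of $A$.

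The critical values of $c_+u+c_-u^{-1}$ are $\pm2\sqrt{c_+c_-}$. So both new amoebas are the preimages of the old ones under the affine surjection given by $x_1=\log2+(x_++x_-)/2$. By (F2), they are not solid. ∎

### Proof of Theorem 3(a)

Use Example II, and write $\lambda_j(s)=\sum_ib_{ji}s_i$. Call $J\subset\{1,\dots,7\}$ *mixed* if, for each $i$, the numbers $b_{ji}$ with $j\in J$ are all zero or include both signs.

*Claim. If $J$ is mixed and the forms $\lambda_j$, $j\in J$, have a common zero $s\in\mathbb C^3\setminus0$, then $J=\emptyset$.*

If $7\in J$, then $J$ meets both $\{2,6\}$ and $\{4,5\}$. So $s$ is proportional to $(1,1,2)$, $(3,1,2)$ or $(1,1,0)$. But $\lambda_7$ vanishes at none of these, so $7\notin J$. Now $i=3$ excludes $2,4,6$, then $i=1$ excludes $1,5$, and finally $i=2$ excludes $3$. This proves the claim.

Choose $\gamma$ so that $\beta=A\gamma$ is as in Lemma 6. The coefficient $\prod_j1/\Gamma(\lambda_j(s)+\gamma_j+1)$ defines a nonconfluent Horn system in $y_1,y_2,y_3$. Its three equations are the binomial equations of (1) for $m=\lambda(e_i)$, written for the function $c^{-\gamma}\Phi$ of $y$. In logarithmic cotangent coordinates $\xi$, their principal symbols are
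$$y_i\prod_{b_{ji}<0}\lambda_j(\xi)^{-b_{ji}}-\prod_{b_{ji}>0}\lambda_j(\xi)^{b_{ji}}\qquad(i=1,2,3).$$

Suppose that these vanish with $y\in(\mathbb C^*)^3$ and $\xi\ne0$. Then $\{j:\lambda_j(\xi)=0\}$ is mixed, hence empty. So $y$ is the image of $c=\lambda(\xi)$, and $f_c$ has a singular zero at $t=(1,1,1)$.

The singular set of the Horn system in the torus therefore lies in the reduced discriminant hypersurface. This hypersurface is irreducible, and the solution $c^{-\gamma}I$ from Lemma 6 branches along it. So it is exactly the singular set. Its amoeba is not solid, by Example II. ∎

### Proof of Theorem 3(b)

We perturb Example II.

First, all proper faces of that configuration are simplices. To see this, let $J$ be the complement of a proper face. A supporting affine function gives a positive linear dependence among the forms $\lambda_j$, $j\in J$, so $J$ is mixed. By the Claim, the face supports no nonzero relation.

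Take $x$ as in the proof of Lemma 8. By Theorem 1, there is a triangulation $T$ with $x-rw\in M_T$ for all large $r$. Hence $\langle w,\lambda(s)\rangle=3s_3\ge0$ on $\Lambda_T$, which means that $T$ refines $S_w$.

Each of the three circuits then contains a simplex of $T$, so $\rho^i$ or $-\rho^i$ lies in $\Lambda_T$. Since $\langle x-rw,\rho^i\rangle<h(\rho^i)$, it is $\rho^i$. Choose also $s^*$ with $\lambda(s^*)$ in the interior of some $C_\sigma$, $\sigma\in T$. Then $s_3^*>0$.

For a small rational $\varepsilon>0$, let $A_\varepsilon$ be obtained by replacing $\alpha_3$ with $\alpha_3+\varepsilon\alpha_1$. Its relations are
$$\lambda_\varepsilon(s)=\lambda(s)+\varepsilon s_2(e_7-e_1).$$
For small $\varepsilon$, the proper faces are the same simplices as before. So $T$ is still a triangulation, and $\operatorname{Am}(E_{A_\varepsilon})=\operatorname{Am}(\Delta_{A_\varepsilon})$.

The generators of each $C_\sigma$ vary continuously with $\varepsilon$. Membership in $D_\sigma$ is a strict inequality on a compact section of $C_\sigma$. So $M_T$ remains nonempty.

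The relations $\lambda_\varepsilon(s)$ for
$$s=(-1,0,0),\quad(-\varepsilon,-1,-2\varepsilon),\quad(1,1,0)$$
have the same sign patterns as $\rho^1,\rho^2,\rho^3$. So they lie in the new $\Lambda_T$, and so does $\lambda_\varepsilon(s^*)$.

Let $\xi\in\mathbb R^3$ be a recession direction of the reduced component. It pairs nonpositively with these four vectors $s$. The first three inequalities give
$$0\le\xi_1\le-\xi_2\le\frac{2\varepsilon}{1-\varepsilon}\,\xi_3 .$$
The fourth then gives $0\ge\langle\xi,s^*\rangle\ge(s_3^*-O(\varepsilon))\,\xi_3$. For small $\varepsilon$ this forces $\xi=0$. By Theorem 1, the image of $M_T$ in $\mathbb R^3$ is a nonempty bounded complement component. ∎

### Proof of Theorem 3(c)

For $m\ge6$, the exponents of a general plane curve of degree $m$ include Example I. So Lemma 8 settles the case of three variables.

For more variables, restrict the discriminant to the forms
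$$f(X_0,X_1,X_2)+\sum_{i\ge3}c_iX_i^m .$$
When all $c_i\ne0$, such a form is singular exactly when $f$ is. The restriction is therefore nonzero, and its amoeba is a cylinder over the amoeba of the ternary discriminant.

This restriction is the initial form for the weight that is $0$ on the retained coefficients and $1$ on the others. Now apply (4). ∎
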